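\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\lang}{\mathcal L}
\newcommand{\Prob}{\mathsf P}
\newcommand{\PSem}{\mathrm{PSem}}
\newcommand{\PSyn}{\mathrm{PSyn}}
\newcommand{\Attr}{\mathrm{Attr}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPTIME}{\textsf{EXPTIME}}

\title{On Deciding the Good-for-MDPs Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nondeterministic B\"uchi automaton is good-for-MDPs (GFM) if nothing is lost by
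resolving its choices on the fly in a product with a finite Markov decision process.
Schewe, Tang, and Zhanabekova proved that GFM-ness is \PSPACE-hard, that it coincides
with its qualitative variant, and that it can be decided in \EXPTIME\ by a sequence of
transformations of alternating tree automata.

We give a short proof of these results without tree automata. It rests on a counting
argument: when an automaton with $n$ states fails to accept almost surely on a Markov
chain, $2n$ ranks certify the failure, however large the chain is. Counterexamples can
therefore be found by deleting vertices from a single graph of exponential size. Our
reduction for \PSPACE-hardness also yields \EXPTIME-hardness, so deciding GFM-ness is
\EXPTIME-complete.
\end{abstract}

\maketitle

\section{Introduction}

To optimise an $\omega$-regular objective on a Markov decision process (MDP), one
usually analyses the product of the MDP with an automaton for the objective
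\cite{BK08}. If the automaton is nondeterministic, a strategy in the product has to
pick its transitions without seeing the future, and this can lower the probability of
success. The automata for which it never does are called \emph{good-for-MDPs} (GFM)
\cite{HPSSTW20}.

How hard is it to recognise these automata? Schewe, Tang, and Zhanabekova
\cite{STZ23,STZ} proved that the problem is \PSPACE-hard and that GFM-ness is
equivalent to \emph{qualitative} GFM-ness (QGFM), which only concerns MDPs where the
objective can be met almost surely. They also proved that, for a B\"uchi automaton with
$n$ states over an alphabet $\Sigma$, one can decide both properties in time polynomial
in $\max\{|\Sigma|,n!\}$ and construct a counterexample if they fail. Their procedure
turns the automaton and an equivalent GFM automaton into tree automata, complements one
of them, makes strategies explicit, widens and prunes the trees, determinises, and
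solves a parity game. The step from QGFM to GFM then uses a criterion on two safety
automata, one of which has to be good-for-games, and two constructions of
counterexample chains. We know of no other proof.

We prove all of these statements by a more direct route; they are collected in
Theorem~\ref{thm:main}. We begin with a reduction from a game on words
(Section~\ref{sec:hard}). A special case of the game gives \PSPACE-hardness. The general
case gives \EXPTIME-hardness, which closes the gap left open in \cite{STZ}.

We then decide QGFM-ness (Section~\ref{sec:qgfm}). The classical algorithm for
almost-sure B\"uchi objectives can need a number of rounds that is linear in the size
of the MDP \cite{dA97,CJS12}. We observe that it needs at most $n$ rounds on the product
of a Markov chain with an automaton with $n$ states. This gives each state of a
counterexample one of exponentially many types, and merging states of equal type
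preserves the counterexample. Finally, we obtain QGFM${}={}$GFM by conditioning a chain
on acceptance (Section~\ref{sec:gfm}).

Several ingredients come from earlier work. The reduction from MDPs to chains and the
device of restarting a finite automaton at a separator letter are taken from \cite{STZ},
and our rankings can be read as progress measures for the complemented tree automaton
used there. The bound on the ranks adapts the width argument of Kupferman and Vardi
\cite{KV01} from runs on a word to products with a chain. Merging and deleting types
follows the filtration and elimination methods for dynamic logic \cite{FL79,Pra79}.
The conditioning is Doob's $h$-transform; for $\omega$-regular conditions see
\cite{BKKM14}. The further results of \cite{STZ} on minimisation and succinctness are
not treated here.

\section{Preliminaries}

\subsection{Automata}

A \emph{nondeterministic B\"uchi word automaton} (NBW) $\C=(\Sigma,Q,q_0,\delta,F)$ has
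a transition function $\delta\colon Q\times\Sigma\to 2^Q$ and a set $F$ of final states.
A run is accepting if it visits $F$ infinitely often, and $\lang(\C)$ is the set of
words with an accepting run. We write $n=|Q|$. Nondeterministic finite automata (NFAs)
have the same syntax and read finite words. As in \cite{STZ}, automata are
\emph{complete}: $\delta(q,a)$ is never empty. Adding a rejecting sink ensures this.

A \emph{deterministic parity word automaton} (DPW) $\D=(\Sigma,D,d_0,\Delta,\pi)$ has a
transition function $\Delta\colon D\times\Sigma\to D$ and a colouring
$\pi\colon D\to\mathbb N$. It accepts a word if the highest colour that occurs
infinitely often on its run is even.

\begin{thm}[\cite{Pit07}]\label{thm:det}
For an NBW $\C$ with $n$ states, one can construct a DPW $\D$ for $\lang(\C)$ with
$2^{O(n\log n)}$ states and $O(n)$ colours, in time polynomial in $|\Sigma|$ and $n!$.
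\end{thm}

Throughout, $\C$ is the NBW under consideration and $\D$ is this DPW.

\subsection{Markov Decision Processes}

An \emph{MDP} $\M$ has a finite set $S$ of states, an initial state $s_0$, and a
labelling $\ell\colon S\to\Sigma$. Each state $s$ has a finite non-empty set of actions,
and each action $\alpha$ of $s$ has a distribution $\Prob(s,\alpha)$ on $S$. A
\emph{strategy} maps finite histories to distributions on actions. It is \emph{pure} if
it does not randomise, and \emph{memoryless} if it depends only on the last state. The
\emph{trace} of a run $s_0s_1\cdots$ is $\ell(s_0)\ell(s_1)\cdots$.

A \emph{Markov chain} (MC) is an MDP with one action in each state. We write
$\Prob(s,s')$ for its transition probabilities and regard it as a graph with an edge
$s\to s'$ whenever $\Prob(s,s')>0$. A \emph{BSCC} is a strongly connected component that
no edge leaves. We use two standard facts.

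\begin{thm}[{\cite[Section~10.1]{BK08}}]\label{thm:bscc}
Almost every run of a finite MC enters a BSCC and visits all of its states infinitely
often. In particular, a set that is reachable from every state is almost surely visited
infinitely often.
\end{thm}

\begin{thm}[\cite{CJH04}]\label{thm:pos}
In a finite MDP, the supremum of the probability of a parity objective, and thus of a
B\"uchi objective, is attained by a pure memoryless strategy.
\end{thm}

\subsection{The Product of MDPs and Automata}

The product $\M\times\C$ is the MDP with states $S\times Q$ and initial state
$(s_0,q_0)$ in which an action of $(s,q)$ consists of an action $\alpha$ of $s$ and a
state $q'\in\delta(q,\ell(s))$. It leads to $(s',q')$ with probability
$\Prob(s,\alpha)(s')$. The product $\M\times\D$ is defined in the same way.

The \emph{semantic} value $\PSem^\M_\C$ is the supremum, over the strategies for $\M$,
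of the probability that the trace is in $\lang(\C)$. The \emph{syntactic} value
$\PSyn^\M_\C$ is the supremum, over the strategies for $\M\times\C$, of the probability
of visiting $S\times F$ infinitely often. Clearly $\PSyn^\M_\C\le\PSem^\M_\C$.

\begin{defi}[\cite{HPSSTW20,STZ}]
The NBW $\C$ is \emph{GFM} if $\PSyn^\M_\C=\PSem^\M_\C$ for every MDP $\M$. It is
\emph{QGFM} if this holds for every MDP $\M$ with $\PSem^\M_\C=1$.
\end{defi}

\section{\PSPACE- and \EXPTIME-Hardness}\label{sec:hard}

In this section, we reduce a game on words to GFM-ness and derive both lower bounds
from it. We first note that MDPs can be replaced by chains of a convenient form.

An MC \emph{tracks} $\D$ if its states $s$ are annotated with states $d(s)\in D$ such
that $d(s_0)=d_0$ and $d(s')=\Delta(d(s),\ell(s))$ for every edge $s\to s'$. The
\emph{colour} of $s$ is then $\pi(d(s))$, and a trace is in $\lang(\C)$ exactly when the
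colours along the run satisfy the parity condition. By Theorem~\ref{thm:bscc}, such a
chain has semantic value $1$ if, and only if, the highest colour of every reachable BSCC
is even.

\begin{lem}\label{lem:chain}
For every MDP $\M$, there is an MC $\K$ that tracks $\D$ and satisfies
$\PSem^\K_\C=\PSem^\M_\C$ and $\PSyn^\K_\C\le\PSyn^\M_\C$.
\end{lem}

\begin{proof}
As $\D$ is deterministic, $\PSem^\M_\C$ is the optimal probability of the parity
objective in $\M\times\D$. Let $\K$ be the chain induced on $\M\times\D$ by an optimal
pure memoryless strategy (Theorem~\ref{thm:pos}). It tracks $\D$ and has the same
semantic value as $\M$. Any strategy for $\K\times\C$ can be played in $\M\times\C$ by
keeping the state of $\D$ in memory and choosing the actions of $\M$ as $\K$ does.
\end{proof}

Let $\A$ be an NFA that accepts the empty word, over an alphabet of the form
$\Gamma=\Lambda\times\{0,1\}$. In the \emph{game of $\A$}, two players build a word,
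starting from the empty one. In each round Eve picks a bit $b$, then Adam picks
$a\in\Lambda$, and $(a,b)$ is appended. Adam wins as soon as the word is not in
$\lang(\A)$, and Eve wins if this never happens. This is a reachability game on the
subset automaton of $\A$. Hence either Eve has a winning strategy, or Adam has one that
wins within a bounded number of rounds.

\begin{defi}
The NBW $\N$ over $\Gamma\cup\{\$\}$ has two parts and a rejecting sink $\bot$.
\begin{itemize}
\item The \emph{search part} consists of $\A$ and a new state $f$. On $\$$, the final
states of $\A$ move to $f$, and its other states move to its initial state $\iota$. The
state $f$ has the same outgoing transitions as $\iota$.
\item The \emph{guess part} has states $g_0,g_1,m$. For all $(a,b)\in\Gamma$, it has the
transitions
\[
g_b\xrightarrow{(a,b)}g_0,g_1\qquad
g_b\xrightarrow{(a,1-b)}m\qquad
g_b\xrightarrow{\$}\bot\qquad
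m\xrightarrow{(a,b)}m\qquad
m\xrightarrow{\$}g_0,g_1 .
\]
\end{itemize}
In addition, each state of the search part can move to $m$ on every letter. The initial
state is $\iota$, and the final states are $f,g_0,g_1,m$.
\end{defi}

The state $g_b$ guesses that the next bit is $b$, and $m$ records that a guess has
missed. The guess part thus survives a block between two consecutive $\$$s exactly when
it guesses one of its bits wrongly.

\begin{lem}\label{lem:game}
The NBW $\N$ is GFM if, and only if, Eve wins the game of $\A$.
\end{lem}

\begin{proof}
\textbf{`if':} By Lemma~\ref{lem:chain}, it suffices to show that every MC has syntactic
value $1$. We stay in the search part until the chain enters a BSCC $B$.

Suppose that some path in $B$ is labelled $\$w\$$ with $w\in\lang(\A)$. We then choose
uniformly at random among the transitions within the search part. In the resulting
finite MC, $f$ is reachable from every state: walk to that path and follow it, taking an
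accepting run of $\A$ on $w$. So $f$ is almost surely visited infinitely often.

Otherwise we move to $m$. After each $\$$, we guess the bits that Eve's winning strategy
prescribes for the current block, until a guess misses. If we ever read $\$$ in $g_0$ or
$g_1$, the block $w$ just read would be a play that follows her strategy. Then
$w\in\lang(\A)$, and $\$w\$$ would label a path in $B$, which we have excluded. So we
never reach $\bot$, and the run is accepting.

\textbf{`only if':} Suppose that Adam wins. The plays that follow his strategy form a
finite binary tree of some height $k$, whose leaves are non-empty words outside
$\lang(\A)$. Label the root with $\$$ and every other node with its last letter. Let each
inner node move to either child with probability $\frac12$, and let the leaves move to
the root. This defines an MC, which we start at the root.

Its traces have the form $\$w_1\$w_2\cdots$ with non-empty blocks $w_i\notin\lang(\A)$.
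Each trace is accepted by the run that moves to $m$ at once and wrongly guesses the first
bit of $w_2,w_3,\dots$. So the semantic value is $1$.

No run visits $f$ after reading the second letter, so an accepting run has to enter the
guess part. In the product, each guess is made before the coin for that bit is tossed.
After each $\$$, whatever the history, all guesses for the next block are therefore right
with probability at least $2^{-k}$, and the following $\$$ then leads to $\bot$. So
almost every run that enters the guess part ends in $\bot$, and the syntactic value is $0$.
\end{proof}

\begin{thm}\label{thm:hard}
Deciding whether an NBW is GFM is \PSPACE-hard, and even \EXPTIME-hard.
\end{thm}

\begin{proof}
\textbf{\PSPACE:} Universality of NFAs is \PSPACE-hard \cite{MS72}, and we may assume
that the given NFA over $\Lambda$ accepts the empty word. Let $\A$ simulate it and ignore
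the bits. Then Eve wins if, and only if, the NFA is universal, and Lemma~\ref{lem:game}
applies.

\textbf{\EXPTIME:} Every language in \EXPTIME\ is accepted by an alternating Turing
machine with polynomial space \cite{CKS81}. We may assume that every configuration has
two successors, numbered $0$ and $1$, with halting configurations being their own
successors. On a given input, we write configurations as words of one polynomial length
$k$. Each letter of the $e$-th successor of $c$ is then determined by $e$ and the letters
of $c$ at the same and the two adjacent places.

Let $\Lambda$ consist of these letters and $0,1$. Call a word over $\Gamma$ \emph{valid}
if its $\Lambda$-components spell $c_0e_0c_1\cdots e_{j-1}c_j$, where
\begin{enumerate}
\item the $c_i$ have length $k$, the $e_i$ are bits, $c_0$ is the initial configuration,
and $c_j$ is accepting;
\item if $c_i$ is universal, then $e_i$ equals the bit with which it is paired; and
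\item $c_{i+1}$ is the $e_i$-th successor of $c_i$.
\end{enumerate}
A deterministic automaton with $O(k)$ states checks (1) and (2). An NFA with $O(k)$
states finds a violation of (3): it guesses a place in some $c_i$, stores the letters
around it and then $e_i$, and inspects the letter $k+1$ places later. So we can construct
in polynomial time an NFA $\A$ for the words that are not valid. These include the empty
word.

To produce a valid word, Adam has to write down a computation that reaches an accepting
configuration, in which he picks the successors of existential configurations and Eve
picks those of universal ones. He can force this if, and only if, the machine accepts.
By Lemma~\ref{lem:game}, $\N$ is GFM if, and only if, the machine does not accept. This
suffices, as \EXPTIME\ is closed under complement.
\end{proof}

\section{Decision Procedure for Qualitative GFM}\label{sec:qgfm}

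A \emph{counterexample} is an MC $\M$ with $\PSyn^\M_\C<\PSem^\M_\C=1$. By
Lemma~\ref{lem:chain}, if $\C$ is not QGFM, then it has a counterexample that tracks
$\D$. We show in Section~\ref{ssec:ranks} that $2n$ ranks suffice to certify
$\PSyn^\M_\C<1$. In Section~\ref{ssec:types}, we use these ranks to construct a
counterexample whenever there is one.

\subsection{Rankings}\label{ssec:ranks}

Consider a finite directed graph with vertices $S$ and a labelling
$\ell\colon S\to\Sigma$. A \emph{position} is a pair $(s,q)\in S\times Q$, where we
think of $q$ as the state of $\C$ \emph{after} reading $\ell(s)$. It is \emph{final} if
$q\in F$. For an edge $s\to s'$, the \emph{answers} of $(s,q)$ to the successor $s'$ are
the positions $(s',q')$ with $q'\in\delta(q,\ell(s'))$. We write $x\to y$ if $y$ is an
answer of $x$ to some successor.

The \emph{attractor} $\Attr(X)$ of a set $X$ of positions is the least superset of $X$
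that contains a position whenever it contains all its answers to some successor. A set
$Z$ of positions is \emph{safe} if every position in $Z$ has an answer in $Z$ to every
successor. Directly from these definitions, the complement of an attractor is safe, and
a safe set that is disjoint from $X$ is disjoint from $\Attr(X)$.

Now let the graph be an MC $\M$. A position is \emph{winning} if, starting from it, we
can answer the random successors so that final positions are almost surely visited
infinitely often. This is just the product $\M\times\C$, observed after each choice of
the automaton. By Theorem~\ref{thm:pos},
\begin{equation}\label{eq:win}
\PSyn^\M_\C=1\iff (s_0,q)\text{ is winning for some }q\in\delta(q_0,\ell(s_0)).
\end{equation}

\begin{defi}
A \emph{ranking} is a map $r\colon S\times Q\to\{0,\dots,2n-1,\infty\}$ such that, for
all positions $x$,
\begin{itemize}
\item[(R1)] if $r(x)$ is even, then $x$ is not final and $r(y)\le r(x)$ whenever
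$x\to y$; and
\item[(R2)] if $r(x)$ is odd, then $x\in\Attr(\{y\mid r(y)<r(x)\})$.
\end{itemize}
The rank $\infty$ is neither even nor odd.
\end{defi}

\begin{exa}
Let $\Sigma=\{a,b\}$. On both letters, $q_0$ can stay or move to $q_a$ or $q_b$. The
state $q_\sigma$ moves to an accepting sink on $\sigma$ and to a rejecting sink on the
other letter. This NBW accepts all words, but has syntactic value $\frac12$ on a chain
that emits fair coin tosses. Over every state of that chain, give rank $0$ to the
rejecting sink, $1$ to $q_a$ and $q_b$, $2$ to $q_0$, and $\infty$ to the accepting sink.
This is a ranking. It expresses that waiting in $q_0$ never accepts, while leaving $q_0$
risks the rejecting sink.
\end{exa}

\begin{lem}\label{lem:sound}
In every ranking of an MC, all winning positions have rank $\infty$.
\end{lem}

\begin{proof}
Let $W$ be the set of winning positions. Every position that an almost surely winning
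strategy reaches with positive probability is winning. Hence $W$ is safe, and from each
position in $W$ a path within $W$ leads to a final position.

Suppose that the least rank $k$ in $W$ is finite, and let $x\in W$ have rank $k$. The
safe set $W$ is disjoint from $\{y\mid r(y)<k\}$, and so from its attractor. By (R2),
$k$ is even. By (R1) and the minimality of $k$, all positions on a path from $x$ within
$W$ have rank $k$. None of them is then final, a contradiction.
\end{proof}

The converse is the heart of the proof, because the number of ranks does not depend on
the chain.

\begin{lem}\label{lem:complete}
Every MC has a ranking in which all positions of rank $\infty$ are winning.
\end{lem}

\begin{proof}
Let $X_0=\emptyset$ and, for $i\ge0$,
\begin{align*}
Y_i&=\{x\notin X_i\mid\text{no path from $x$ that avoids $X_i$ contains a final position}\},\\
X_{i+1}&=\Attr(X_i\cup Y_i).
\end{align*}
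Each $X_i$ is its own attractor (for $X_0$ because $\C$ is complete), so its complement
is safe. The sets $Y_i$ are pairwise disjoint and contain no final positions. Moreover,
\begin{equation}\label{eq:closed}
x\in Y_i\text{ and }x\to y\quad\text{imply}\quad y\in X_i\cup Y_i .
\end{equation}

We claim that $Y_n=\emptyset$. Say that $Y_i$ \emph{covers} a state $s$ if
$(s,q)\in Y_i$ for some $q$. Such a position has an answer outside $X_i$ to every
successor of $s$, and this answer is in $Y_i$ by \eqref{eq:closed}. So if $Y_i$ covers
$s$, it covers all states reachable from $s$.

Suppose that $Y_n\ne\emptyset$. Then $Y_n$ covers the states of some BSCC $B$. As no edge
leaves $B$, restricting the sets $X_i$ and $Y_i$ to $B\times Q$ gives the same result as
running the construction on $B$ alone. There, once some $Y_i$ is empty, we have
$X_{i+1}=X_i$, and all later sets $Y_j$ are empty too. Hence each of $Y_0,\dots,Y_n$
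covers some state of $B$, and thus every state of $B$. For $s\in B$, these $n+1$ disjoint
sets all meet $\{s\}\times Q$, which has only $n$ elements. This contradiction proves the
claim.

For $i<n$, give rank $2i$ to the positions in $Y_i$ and rank $2i+1$ to those in
$X_{i+1}\setminus(X_i\cup Y_i)$. Give rank $\infty$ to the positions outside $X_n$. The
positions of rank at most $2i$ are those in $X_i\cup Y_i$. So (R1) follows from
\eqref{eq:closed}, and (R2) from the definition of $X_{i+1}$.

From the safe complement of $X_n$, we choose uniformly at random among the answers
outside $X_n$. As $Y_n=\emptyset$, a final position is reachable from every state of the
resulting finite MC. By Theorem~\ref{thm:bscc}, all positions outside $X_n$ are winning.
\end{proof}

\subsection{The Graph of Types}\label{ssec:types}

We describe a state of a counterexample by its label, its state of $\D$, a bound on the
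colours still to come, and the ranks of its $n$ positions.

\begin{defi}
A \emph{type} is a tuple $t=(a,d,p,\rho)$, where $a\in\Sigma$, $d\in D$, $p\ge\pi(d)$ is
a colour of $\D$, and $\rho\colon Q\to\{0,\dots,2n-1,\infty\}$ takes no even value on
$F$. The label of $t$ is $a$, and the position $(t,q)$ has rank $\rho(q)$. There is an
edge from $t$ to $(a',d',p',\rho')$ if
\[
d'=\Delta(d,a),\qquad p'\le p,\qquad\text{and}\qquad
\rho'(q')\le\rho(q)\ \text{ whenever $\rho(q)$ is even and }q'\in\delta(q,a').
\]
The type $t$ is a \emph{peak} if $p=\pi(d)$ and $p$ is even. It is \emph{refuting} if
$d=d_0$ and $\rho(q)<\infty$ for all $q\in\delta(q_0,a)$.
\end{defi}

Condition (R1) is built into this graph. The remaining requirements are eventualities.
A set $H$ of types is \emph{consistent} if every $t\in H$ satisfies the following in the
subgraph induced by $H$:
\begin{itemize}
\item[(C1)] a path with at least one edge leads from $t$ to a peak; and
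\item[(C2)] each position $(t,q)$ of odd rank is in the attractor of the positions of
smaller rank.
\end{itemize}

The decision procedure starts with all types and, for as long as possible, deletes a type
that violates (C1) or (C2) in the current set. Let $H^*$ be the consistent set that
remains. A type that satisfies the two conditions in some set also satisfies them in every
larger set, since adding vertices and edges preserves paths and can only enlarge
attractors. So no member of a consistent set is ever deleted, and $H^*$ contains every
consistent set.

\begin{lem}\label{lem:types}
The NBW $\C$ is not QGFM if, and only if, $H^*$ contains a refuting type. The uniform
random walk on $H^*$ from any refuting type is a counterexample.
\end{lem}

\begin{proof}
\textbf{`if':} By (C1), every type in $H^*$ has a successor in $H^*$. So the uniform
random walk from a refuting type is an MC, and it tracks $\D$. In each BSCC, the component
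$p$ is constant, as it never increases along an edge, and it bounds all colours. By (C1),
the BSCC contains a peak, so its highest colour is even. Hence the semantic value is $1$.

The ranks satisfy (R1) by the definition of types and edges, and (R2) by (C2). As the
initial type is refuting, Lemma~\ref{lem:sound} and \eqref{eq:win} show that the syntactic
value is below $1$.

\textbf{`only if':} Let $\M$ be a counterexample that tracks $\D$, with its unreachable
states removed. Let $r$ be the ranking from Lemma~\ref{lem:complete}, and let $p(s)$ be the
highest colour reachable from $s$, including its own. By (R1),
\[
\tau(s)=\bigl(\ell(s),\,d(s),\,p(s),\,r(s,\cdot)\bigr)
\]
is a type, and $\tau$ maps edges to edges. We show that $\tau(S)$ is consistent.

For (C1), every state of $\M$ has a path with at least one edge to a state $s$ that has
the highest colour in its BSCC. This colour equals $p(s)$, and it is even because the
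semantic value is $1$. So $\tau$ maps the path to a path that ends in a peak.

For (C2), the map $(s,q)\mapsto(\tau(s),q)$ preserves ranks. As $\tau$ preserves edges and
labels, it also maps the answers of $(s,q)$ to $s'$ onto the answers of $(\tau(s),q)$ to
$\tau(s')$. By induction on the construction of attractors, it maps the attractor of a set
into the attractor of its image. So (C2) follows from (R2).

Thus $\tau(s_0)\in H^*$. By \eqref{eq:win}, no position $(s_0,q)$ with
$q\in\delta(q_0,\ell(s_0))$ is winning. These positions therefore have finite rank, and
$\tau(s_0)$ is refuting.
\end{proof}

\begin{thm}\label{thm:qgfm}
In time polynomial in $\max\{|\Sigma|,n!\}$, one can decide whether $\C$ is QGFM and
construct a counterexample if it is not.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:det}, the number of types is
$N\le|\Sigma|\cdot|D|\cdot O(n)\cdot(2n+1)^n=|\Sigma|\cdot2^{O(n\log n)}$. This is
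polynomial in $\max\{|\Sigma|,n!\}$, since $n^n\le(n!)^2$. There are at most $N$ deletions.
Each needs one reachability computation and $n$ attractor computations on at most $nN$
positions, and these take polynomial time. Lemma~\ref{lem:types} completes the proof.
\end{proof}

\section{Membership in \EXPTIME\ for GFM}\label{sec:gfm}

It remains to show that the procedure also decides GFM-ness. The reason is that a finite
chain that tracks $\D$ is still a finite chain after conditioning on acceptance.

\begin{thm}\label{thm:collapse}
An NBW $\C$ is GFM if, and only if, it is QGFM.
\end{thm}

\begin{proof}
\textbf{`if':} By Lemma~\ref{lem:chain}, it suffices to show $\PSyn^\K_\C\ge\PSem^\K_\C$
for every MC $\K$ that tracks $\D$. Let $E$ be the event that the colours of the run
satisfy the parity condition, and let $h(s)$ be the probability of $E$ from $s$. Then
$h(s_0)=\PSem^\K_\C$, and we may assume $h(s_0)>0$. As $E$ does not depend on finite
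prefixes, $h(s)=\sum_{s'}\Prob(s,s')h(s')$. Hence
\[
\Prob'(s,s')=\Prob(s,s')\,h(s')/h(s)
\]
defines an MC $\K'$ on the states with $h>0$, with the same labels and initial state. The
probability of a finite path $s_0\cdots s_k$ in $\K'$ telescopes to
\[
\Pr\nolimits_\K(s_0\cdots s_k)\,h(s_k)/h(s_0)=\Pr\nolimits_\K(s_0\cdots s_k\mid E).
\]
So the runs of $\K'$ are distributed as the runs of $\K$ conditioned on $E$. In particular,
$\PSem^{\K'}_\C=1$.

As $\C$ is QGFM, Theorem~\ref{thm:pos} provides a pure strategy that almost surely builds
an accepting run of $\C$ along the run of $\K'$. We use this strategy on $\K$, and choose
arbitrarily once a state with $h=0$ occurs. Conditioned on $E$, it almost surely builds an
accepting run. Therefore $\PSyn^\K_\C\ge h(s_0)=\PSem^\K_\C$.

\textbf{`only if':} This holds by definition.
\end{proof}

Theorems~\ref{thm:hard}, \ref{thm:qgfm}, and~\ref{thm:collapse} together give the main
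theorem of \cite{STZ23,STZ}, with a stronger lower bound.

\begin{thm}\label{thm:main}
Let $\C$ be an NBW with $n$ states over an alphabet $\Sigma$. Then $\C$ is GFM if, and only
if, it is QGFM. In time polynomial in $\max\{|\Sigma|,n!\}$, one can decide whether this is
the case and, if it is not, construct an MC $\M$ with $\PSyn^\M_\C<\PSem^\M_\C=1$. The
decision problem is \EXPTIME-complete, and in particular \PSPACE-hard.
\end{thm}

\section{Discussion}

The upper bound comes from three observations. The almost-sure B\"uchi algorithm stops after
$n$ rounds on the product of a chain with an NBW. The resulting ranks survive the merging of
states of equal type. Conditioning on acceptance turns any loss of probability into a
failure of almost-sure acceptance. Besides basic facts on finite MDPs, the only tool is the
determinisation of the given word automaton, which \cite{STZ} uses as well.

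The lower bound holds with the largest possible gap: the NBW of Lemma~\ref{lem:game} either
has syntactic value $1$ on every MDP, or has syntactic value $0$ on a chain whose traces it
all accepts. We leave open whether the factor $2^{O(n\log n)}$ in the running time can be
lowered to $2^{O(n)}$.

\end{document}
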